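\documentclass[prl,twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\fsu}{${\cal F}$-$SU(5)$}
\newcommand{\MF}{M_{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Closing the Heavy Gluino Window in No-Scale ${\cal F}$-$SU(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No-Scale \fsu\ has been reported to admit a gluino as heavy as 7.5~TeV, provided that its excess bino abundance is diluted by the flaton of the $\lambda_6$ cosmology. That mechanism needs the soft terms to create a GUT-scale vacuum along a flat direction. We prove from the one-loop $SU(5)$ renormalization group equations that No-Scale soft terms cannot do so. The flaton soft mass and trilinear parameter obey $m_\Phi^2>3a_\Phi^2$ for any size and flavor structure of $\lambda_4$, $\lambda_5$, $\lambda_6$ and their flippon analogues, when the other Yukawa couplings are at most of order one. There is therefore no $\lambda_6$ dilution, and the published undiluted relic density limit applies. The ceiling on the gluino mass falls from 7.5~TeV to about 2.3~TeV, and the ceiling on the lightest neutralino mass from 1.6~TeV to about 0.4~TeV.
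\end{abstract}

\maketitle

\section{Introduction}

With the full LHC Run 2 data, ATLAS excludes gluinos below 2.44~TeV in the simplified model $\widetilde g\to t\bar t\widetilde\chi_1^0$ with a massless neutralino~\cite{ATLAS}. What this means for a given model of supersymmetry (SUSY) depends on how heavy its gluino can be. We take up that question for No-Scale \fsu, the flipped $SU(5)$ Grand Unified Theory (GUT) with vector-like flippons in which one gaugino mass $M_{1/2}$ generates every soft term~\cite{Golden}.

Li, Maxin and Nanopoulos found that a thermal bino, as the lightest supersymmetric particle (LSP), limits the gluino of this model to about 2.3~TeV~\cite{King}. Ford, Li, Maxin and Nanopoulos then removed the relic density constraint by appealing to the entropy released in the $\lambda_6$ cosmology of Refs.~\cite{EGNNO17,EGNNO19a,EGNNO19b}. The Higgs and top masses then gave $M(\widetilde g)\lesssim7.5$~TeV and $M(\widetilde\chi_1^0)\lesssim1.6$~TeV~\cite{Ford}. This ceiling was retained in Ref.~\cite{Spin}, and we know of no later improvement. More recent work instead generalizes the boundary conditions~\cite{LMN26}.

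The entropy comes from the flaton, the light field that breaks the GUT symmetry. Refs.~\cite{EGNNO17,EGNNO19b} take its soft mass squared to be driven negative by Yukawa couplings, following Ref.~\cite{AEHN}. They leave the origin of the soft terms open, but No-Scale \fsu\ fixes it, so the sign can be calculated. We shall show that it is positive however large those couplings are, and that the trilinear term is too small to compensate. The region between 2.3 and 7.5~TeV thus loses the dilution on which it depends.

Radiative breaking of flipped $SU(5)$ was studied soon after the model was proposed~\cite{early}. A numerical analysis of an $R$-symmetric variant found that it requires large boundary soft terms~\cite{DPT}, and the renormalization group equations (RGEs) of the minimal model are given in Ref.~\cite{EMO}. That gaugino loops oppose the breaking is well known. What is new here is a bound that is uniform over an unbounded space of Yukawa matrices, which no scan can exhaust. The value 2.3~TeV is taken from Ref.~\cite{King}. Our result is that the $\lambda_6$ sector cannot raise it.

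We first review the model, then state the bound and its consequence for the flaton potential. The proof follows, and we end with the phenomenology.

\section{The $\boldsymbol{\cal F}$-$\boldsymbol{SU(5)}$ Model}

The gauge group is $SU(5)\times U(1)_X$, and the chiral fields are
\begin{itemize}
\item three families $F(\mathbf{10},1)$, $\bar f(\bar{\mathbf 5},-3)$, $\ell^c(\mathbf 1,5)$;
\item Higgs fields $H(\mathbf{10},1)$, $\bar H(\overline{\mathbf{10}},-1)$, $h(\mathbf 5,-2)$, $\bar h(\bar{\mathbf 5},2)$;
\item flippons $(\mathbf{10},1)$, $(\overline{\mathbf{10}},-1)$, $(\mathbf 1,\pm5)$;
\item four singlets $\phi$.
\end{itemize}
In the notation of Ref.~\cite{EGNNO19b}, up to normalization, the cubic superpotential is
\begin{align}
W={}&\lambda_1FFh+\lambda_2F\bar f\bar h+\lambda_3\bar f\ell^ch+\lambda_4HHh\nonumber\\
&+\lambda_5\bar H\bar H\bar h+\lambda_6F\bar H\phi+\lambda_7h\bar h\phi+\tfrac16\lambda_8\phi^3 .
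\label{W}
\end{align}
Our bound needs no discrete symmetry. Each field in Eq.~(\ref{W}) may be replaced by any other with the same charges, and $\lambda_8$ includes the terms $(\mathbf 1,5)(\mathbf 1,-5)\phi$. This gives every gauge-invariant cubic term. The five classes are listed in TABLE~\ref{types}.

The No-Scale conditions $M_0=A_0=B_\mu=0$ hold at $\MF\sim2\times10^{17}$~GeV, and $SU(5)$ must break near $M_{32}\sim10^{16}$~GeV. We work at one loop and leading logarithm between these scales. We omit $U(1)_X$ gauge loops, which amount to less than 1\% of the $SU(5)$ loops for $H$ and $\bar H$, and less than 2\% in the running of $\lambda_{4,5,6}$.

The $SU(5)$ beta function coefficient is $b_5=-2$. With $L=\ln(\MF/Q)$, the running is therefore measured by
\begin{equation}
r=\frac{\alpha_5(Q)}{\alpha_5(\MF)}=\frac{M_5(Q)}{M_{1/2}},\quad
\delta\equiv r-1=\frac{\alpha_5(Q)L}{\pi}.
\end{equation}
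We consider all scales $Q$ with
\begin{equation}
0<\delta\le0.11,\qquad L\le3.8 .
\label{range}
\end{equation}

This range contains $M_{32}$. Ref.~\cite{Ford} scans flippon masses $M_V\ge10$~TeV. Its benchmarks have $17\le\MF/M_{32}\le41$, with the largest ratio at the smallest $M_V$. Since $b_3=0$ above $M_V$, we have $\alpha_5(M_{32})=\alpha_3(M_V)$ at one loop. With colored superpartners near 2~TeV or above,
\begin{equation*}
\alpha_3^{-1}(M_V)\ge8.44+\frac7{2\pi}\ln\frac{2~{\rm TeV}}{M_Z}+\frac3{2\pi}\ln5>12.5,
\end{equation*}
so that $\delta(M_{32})<0.097$.

The couplings $\lambda_{1,4,5,6}$ are left arbitrary. For the others we assume, between $Q$ and $\MF$,
\begin{equation}
\lambda_2^2+4\lambda_3^2+4\lambda_7^2+\tfrac8{15}\lambda_8^2\le8 .
\label{rest}
\end{equation}
Each square denotes a sum of squared moduli over all flavor indices. The normalization is such that $\lambda_2$, $\lambda_3$ and $\lambda_7$ are the coefficients of the individual component monomials. The condition is mild. For example, it allows a top coupling of 1, a tau coupling of 0.3, $\lambda_7=1$ and $\lambda_8=2$ simultaneously.

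\begin{table}[t]
\caption{Classes of cubic couplings, with conjugate structures included. $\sum C$ is the sum of the three $SU(5)$ Casimirs, where $C(\mathbf{10})=18/5$ and $C(\mathbf 5)=12/5$. The matrix $D$ is $C-16/5$.}
\label{types}
\begin{tabular}{|c|c|c|c|c|}\hline
Class & Couplings & $\sum C$ & $\sum D$ & Size\\ \hline
$\mathbf{10}\cdot\mathbf{10}\cdot\mathbf 5$ & $\lambda_1,\lambda_4,\lambda_5$ & $48/5$ & $0$ & arbitrary\\
$\mathbf{10}\cdot\overline{\mathbf{10}}\cdot\mathbf 1$ & $\lambda_6$ & $36/5$ & $-12/5$ & arbitrary\\
$\mathbf{10}\cdot\bar{\mathbf 5}\cdot\bar{\mathbf 5}$ & $\lambda_2$ & $42/5$ & $-6/5$ & Eq.~(\ref{rest})\\
$\mathbf 5\cdot\bar{\mathbf 5}\cdot\mathbf 1$ & $\lambda_3,\lambda_7$ & $24/5$ & $-24/5$ & Eq.~(\ref{rest})\\
$\mathbf 1\cdot\mathbf 1\cdot\mathbf 1$ & $\lambda_8$ & $0$ & $-48/5$ & Eq.~(\ref{rest})\\ \hline
\end{tabular}
\end{table}

\section{The $\boldsymbol{\lambda_6}$ Coupling and the Flaton}

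In the $\lambda_6$ cosmology, discrete symmetries keep the direction $\widetilde\nu^c_H=\widetilde\nu^c_{\bar H}=\Phi/\sqrt2$ flat at the renormalizable level. It is lifted by $W\propto(H\bar H)^k$, with $k=4$ in Ref.~\cite{EGNNO19b}. The soft terms are supposed to place $\Phi$ near $10^{16}$~GeV. The late decay of excitations about that vacuum would then dilute all relics by a factor of order $10^4$.

Holomorphic soft terms that vanish at $\MF$ are generated by wave function renormalization~\cite{GR}. They take the form $-(a\varphi)^i\partial_iW+{\rm h.c.}$, with the same matrix $a$ for every term of $W$. Define
\begin{equation*}
m_\Phi^2=\tfrac12(m_H^2+m_{\bar H}^2),\qquad a_\Phi=\tfrac12(a_H+a_{\bar H}).
\end{equation*}
For any function $W(H\bar H)$, the potential along the flat direction is
\begin{align}
V&=|W'|^2+m_\Phi^2|\Phi|^2-(a_\Phi\Phi W'+{\rm h.c.})\nonumber\\
&=|W'-a_\Phi\Phi^*|^2+(m_\Phi^2-a_\Phi^2)|\Phi|^2 .
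\label{V}
\end{align}
Here $W'=dW/d\Phi$, we take $M_{1/2}$ real, and the soft terms are evaluated at the heavy gauge boson mass of the would-be vacuum.

Our main result is that Eqs.~(\ref{range}) and (\ref{rest}) imply
\begin{equation}
m_\Phi^2\ge\tfrac34\,\delta\,M_{1/2}^2,\qquad
m_\Phi^2-3a_\Phi^2\ge\tfrac14\,\delta\,M_{1/2}^2 .
\label{main}
\end{equation}

The first inequality excludes the negative mass squared that the mechanism assumes. The second, with Eq.~(\ref{V}), shows that a GUT-scale value of $\Phi$ has higher energy than the origin for every $W(H\bar H)$.

For the superpotential actually used there is not even a metastable vacuum. Take $W\propto\Phi^{2k}$ and write $W'/\Phi^*=ye^{i\omega}$ with $y\ge0$. A stationary point at $\Phi\ne0$ requires
\begin{equation*}
(2k-1)y^2-2k\,a_\Phi y\cos\omega+m_\Phi^2=0 .
\end{equation*}
As usual for flat directions~\cite{DRT}, a solution exists only if $m_\Phi^2\le k^2a_\Phi^2/(2k-1)$. For $k\le5$ the coefficient is at most $25/9<3$, in conflict with Eq.~(\ref{main}).

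\section{Analytical Procedure}

We now prove Eq.~(\ref{main}), in units $M_{1/2}=1$. The $\mathbf{10}\cdot\mathbf{10}\cdot\mathbf 5$ couplings are treated exactly by a change of evolution variable, as in the classic one-Yukawa solution and its spurion form~\cite{ILM,Kazakov}. The other couplings leave remainders, which we control with an operator bound.

\subsection{Evolution equations}

Write $W=\frac16Y^{ijk}\varphi_i\varphi_j\varphi_k$, with indices running over all components. For a matrix $X$ and symmetric tensors $Y,J$, define
\begin{align*}
(X\!\cdot\!Y)^{ijk}&=X^i_lY^{ljk}+X^j_lY^{ilk}+X^k_lY^{ijl},\\
\langle Y,J\rangle&=\tfrac16\,{\rm Re}\,\bar Y_{ijk}J^{ijk},\qquad \|X\|^2=\Tr X^\dagger X .
\end{align*}
On Hermitian matrices that commute with the gauge group, define
\begin{gather*}
P^i_j=\tfrac12Y^{ipq}\bar Y_{jpq},\qquad(\cT X)^i_j=X^p_lY^{ilq}\bar Y_{jpq},\\
\cH X=\tfrac12\{P,X\}+\cT X .
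\end{gather*}
The map $\cT$ preserves positivity, $\cT1=2P$ and $\cH1=3P$. Moreover,
\begin{equation}
\Tr ZP=\langle Y,Z\!\cdot\!Y\rangle,\quad\Tr Z\cH X=\langle Z\!\cdot\!Y,X\!\cdot\!Y\rangle ,
\label{forms}
\end{equation}
so $\cH$ is self-adjoint and non-negative. We also need the symmetric bilinear map $\cB$ given by
\begin{equation*}
\Tr Z\cB(X,X')=\langle X\!\cdot\!Y,\,Z\!\cdot\!(X'\!\cdot\!Y)\rangle .
\end{equation*}
It satisfies $\cB(1,X)=3\cH X$, $\cB(X,X)\ge0$ and $\Tr\cB(X,X)=3\Tr X\cH X$.

Let $t=L/8\pi^2$, and write the soft trilinear tensor as $-a\cdot Y$. The general one-loop RGEs~\cite{MV} become
\begin{align*}
dY/dt&=-\tfrac12(P-2g_5^2C)\cdot Y,\\
da/dt&=2g_5^2M_5C-\cH a,\\
dm^2/dt&=4g_5^2M_5^2C-\cH m^2-\cB(a,a),
\end{align*}
with $a=m^2=0$ at $t=0$.

Set $K=48/5$, $D=C-K/3$ and $\rho=\ln r$, so that $d\rho=2g_5^2dt$. By TABLE~\ref{types}, the action $J\mapsto D\cdot J$ is non-positive on gauge-invariant tensors.

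From now on $Y$ stands for the rescaled tensor $r^{-K/2}Y$, from which $P$, $\cT$, $\cH$ and $\cB$ are built. A dot denotes $d/ds$, where $s=\int_0^tr^Kdt'$. With $\gamma=P-\dot\rho D$ and $\cL=d/ds+\cH$, the RGEs read
\begin{gather}
\dot Y=-\tfrac12\gamma\cdot Y,\qquad\cL a=\dot rC,\nonumber\\
\cL m^2=2r\dot rC-\cB(a,a).
\label{rge}
\end{gather}
Differentiating Eq.~(\ref{forms}) gives
\begin{gather}
\cL P=\dot\rho\,\cH D,\qquad\cL\gamma=-\ddot\rho D,\nonumber\\
\cL(\cH X)=\cH\cL X-\cB(\gamma,X).
\label{ids}
\end{gather}
In the last identity, reordering the matrices produces a multiple of $\langle\gamma\cdot Y,[X,Z]\cdot Y\rangle=\frac12\Tr([P,\gamma][X,Z])$. This vanishes because $P$ commutes with $\gamma$.

\subsection{A bound independent of the couplings}

For any initial Yukawa couplings,
\begin{equation}
0\le\cH\le1/s .
\label{H}
\end{equation}

To prove this, let $\eta$ be the largest eigenvalue of $\cH$, let $X$ be an eigenvector with $\|X\|=1$, and put $J=X\cdot Y$. The function $\eta=\langle J,J\rangle$ is locally Lipschitz. Wherever it is differentiable,
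\begin{equation*}
\dot\eta=-\langle J,X\!\cdot\!(\gamma\!\cdot\!Y)\rangle\le-\langle J,P\!\cdot\!J\rangle-\langle J,[X,P]\!\cdot\!Y\rangle ,
\end{equation*}
where we dropped $\dot\rho\langle J,D\cdot J\rangle\le0$.

Regard $Y$ and $J$ as rectangular matrices with row index $i$ and column index $(jk)$. Then
\begin{equation*}
R\equiv\tfrac12JY^\dagger=XP+\cT X=\eta X+\tfrac12[X,P] .
\end{equation*}
Since $\|A\|^2\ge|\Tr A^2|$ for any square matrix $A$,
\begin{align*}
\langle J,P\!\cdot\!J\rangle&=\tfrac14\|Y^\dagger J\|^2\ge\Tr R^2=\eta^2-\tfrac14\|[X,P]\|^2,\\
\langle J,[X,P]\!\cdot\!Y\rangle&={\rm Re}\Tr\big([X,P]R^\dagger\big)=\tfrac12\|[X,P]\|^2 .
\end{align*}
Hence $\dot\eta\le-\eta^2$, which integrates to Eq.~(\ref{H}). Testing Eq.~(\ref{H}) on a spectral projector of $P$, and using the positivity of $\cT$, also gives $P\le1/s$.

Let $E$ project on the 20 components of $H$ and $\bar H$, and write $X_\Phi=\Tr(EX)/20$. This agrees with the earlier definitions of $m_\Phi^2$ and $a_\Phi$. We need three estimates:
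\begin{align}
p&\equiv sP_\Phi\le0.39,\label{p}\\
q&\equiv s^2(\cH P)_\Phi\ge1.8\,p^2,\label{q}\\
&\,s\Tr D\cH D\le30.\label{D}
\end{align}
Call the 14 components of $h,\bar h,\phi$ block I, and the 85 components of the decuplets and the $\bar f$ block II. Every coupling that contains a decuplet has one leg in block I and two in block II.

For Eq.~(\ref{p}), take $X=1$ on $H$, $\bar H$ and block I. Take $X=1/8$ on the other 65 components of block II, and $X=0$ elsewhere. On a coupling with $n=1$ or $2$ legs in $E$, the entries of $X$ sum to $17/8$ or $3$ respectively. The square of this sum is at least $9n/2$. By Eqs.~(\ref{forms}) and (\ref{H}),
\begin{equation*}
90p=\tfrac92s\Tr EP\le s\Tr X\cH X\le\|X\|^2=34+\tfrac{65}{64}.
\end{equation*}

For Eq.~(\ref{q}), note that $0\le\cT E\le2P$ and that $\cT E$ has trace $\Tr EP$ on each of the two blocks. The Cauchy--Schwarz inequality gives
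\begin{align*}
\Tr E\cH P&\ge\Tr EP^2+\tfrac12\|\cT E\|^2\\
&\ge\left(\tfrac1{20}+\tfrac1{28}+\tfrac1{170}\right)(\Tr EP)^2 ,
\end{align*}
and hence $q\ge1.83\,p^2$.

For Eq.~(\ref{D}), the left side is a sum of $s(\sum D)^2\langle Y,Y\rangle$ over the classes of TABLE~\ref{types}. The first class contributes zero. For the $\lambda_6$ class, apply Eq.~(\ref{H}) to the matrix equal to $2$ on the four $\phi$, to $1/5$ on the 70 decuplet components, and to zero elsewhere. Its entries sum to $12/5$ on this class, which therefore contributes at most $16+2.8=18.8$.

Before rescaling, the last three classes have $\langle Y,Y\rangle=20\lambda_2^2$, $5(\lambda_3^2+\lambda_7^2)$ and $\lambda_8^2/6$. Since $sr^{-K}\le t\le3.8/8\pi^2$, Eq.~(\ref{rest}) limits their total to $28.8\times8\,t<11.2$. This proves Eq.~(\ref{D}).

\subsection{Exact form of the soft terms}

Put $\nu=K-1$ and $w=r^\nu$, and define
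\begin{equation*}
s_1\equiv\theta s=\int_0^sK\delta\,ds',\quad s_2=K\delta(s+s_1),\quad\psi=s\dot\rho .
\end{equation*}
With $g=g_5(\MF)$ we have $ds=r^{\nu-1}dr/2g^2$. Thus $s=(w-1)/2\nu g^2$ and $s+s_1=\delta w/2g^2$. It follows that
\begin{gather}
\psi=\frac{1-1/w}{\nu}=\frac{\delta}{1+\theta},\qquad s\dot\psi=\psi-\nu\psi^2,\nonumber\\
s^2\ddot\rho=-\nu\psi^2,\qquad\dot s_2=K(r^2-1)+K^2\delta^2 .
\label{scalars}
\end{gather}

The ratio $\theta/\delta$ is $K$ times the mean of $\sigma\in[0,1]$ with weight $(1+\delta\sigma)^{\nu-1}$, so it increases with $\delta$. At $\delta=0.11$ we have $w\simeq2.453$ and $\theta\simeq0.597$. Throughout Eq.~(\ref{range}), therefore,
\begin{equation}
4.8\le\theta/\delta\le5.43,\quad\theta<0.6,\quad0.4<1/w\le1 .
\label{theta}
\end{equation}

Let $u$, $v_1$ and $v_2$ vanish at $s=0$ and solve
\begin{gather*}
\cL u=\psi\,\cH D,\qquad\cL v_1=(1+1/w)\psi\,\cH D,\\
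\cL v_2=\cB(\hat a,\hat a),\qquad\hat a\equiv\psi D-u .
\end{gather*}
The solution of Eq.~(\ref{rge}) is then
\begin{align}
a&=\delta C-s_1P-u,\label{a}\\
m^2&=(r^2-1)C-s_2P+s_1^2\cH\gamma-2s_1\cH\hat a-v_1-v_2 .\label{m}
\end{align}

Equation~(\ref{a}) follows from Eqs.~(\ref{ids}) and (\ref{scalars}) and $\cH C=KP+\cH D$. To verify Eq.~(\ref{m}), rewrite Eq.~(\ref{a}) as $a=K\delta/3-s_1\gamma+\hat a$. Then
\begin{align*}
\cB(a,a)={}&K^2\delta^2P+2K\delta\,\cH(\hat a-s_1\gamma)\\
&+s_1^2\cB(\gamma,\gamma)-2s_1\cB(\gamma,\hat a)+\cB(\hat a,\hat a).
\end{align*}
Apply $\cL$ to Eq.~(\ref{m}), using Eq.~(\ref{ids}) and $\cL\hat a=\dot\psi D$. The result is $2r\dot rC-\cB(a,a)$ plus $\cH D$ times
\begin{equation*}
r^2-1-s_2\dot\rho-s_1^2\ddot\rho-2s_1\dot\psi-(1+1/w)\psi .
\end{equation*}
This coefficient vanishes, because by Eq.~(\ref{scalars}) the terms before the last sum to $2\psi-\nu\psi^2=(1+1/w)\psi$.

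Now project on the flaton. Equation~(\ref{m}) contains the term $-\theta(\theta+2)\psi s(\cH D)_\Phi$. It is non-negative, since $\langle E\cdot Y,D\cdot Y\rangle\le0$. Dropping it gives
\begin{align}
a_\Phi={}&\tfrac{18}5\delta-\theta p-u_\Phi,\label{aphi}\\
m_\Phi^2\ge{}&\tfrac{18}5(2\delta+\delta^2)-K\delta(1+\theta)p+\theta^2q\nonumber\\
&+(2\theta s\cH u-v_1)_\Phi-(v_2)_\Phi .\label{mphi}
\end{align}

\subsection{The remainders}

Suppose that $\cL\xi=f\,\cH D$, with $\xi(0)=0$ and $|f|\le c\psi$ for a constant $c$. Completing the square and using Eq.~(\ref{D}),
\begin{equation*}
\frac{d\|\xi\|^2}{ds}=2\Tr\xi\cH(fD-\xi)\le\frac{f^2}2\Tr D\cH D\le\frac{15c^2\psi^2}{s}.
\end{equation*}
Now $\psi\,ds/s=d\rho$ and $\psi\le\rho\le\delta$, so $\|\xi\|^2\le\frac{15}2c^2\delta^2$. Hence
\begin{equation}
|\xi_\Phi|\le\|\xi\|/\sqrt{20}\le0.62\,c\,\delta .
\label{energy}
\end{equation}
In particular, $u_\Phi=z\delta$ with $|z|\le0.62$.

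Next, freeze $\theta$ at its value at the final scale and write
\begin{equation*}
2\theta s\cH u-v_1=-u-\theta(1-2s\cH)u-[v_1-(1+\theta)u].
\end{equation*}
By Eq.~(\ref{H}), the operator $1-2s\cH$ has norm at most one. The square bracket solves $\cL\xi=(1/w-\theta)\psi\,\cH D$, and $|1/w-\theta|\le1-\theta$ by Eq.~(\ref{theta}). Applying Eq.~(\ref{energy}) to the last two terms,
\begin{equation}
(2\theta s\cH u-v_1)_\Phi\ge-(z+0.62)\,\delta .
\label{lin}
\end{equation}

For $v_2$, solve $dZ/ds'=\cH Z$ backwards from $Z(s)=E$. Then
\begin{equation*}
20(v_2)_\Phi=\int_0^s\Tr Z\cB(\hat a,\hat a)\,ds' .
\end{equation*}
Let $|Z|$ be the largest modulus of an eigenvalue of $Z$, so that $-2|Z|P\le\cT Z\le2|Z|P$. Evaluating the flow on a corresponding unit eigenvector $e$ gives
\begin{equation*}
-d|Z|/ds'\le(-1+2)|Z|\,e^\dagger Pe\le|Z|/s' .
\end{equation*}
Thus $|Z|\le s/s'$, and the integrand is at most $3(s/s')\Tr\hat a\cH\hat a$.

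Since $\psi D=\hat a+u$ and $\dot u=\cH\hat a$, we also have
\begin{equation*}
\Tr\hat a\cH\hat a\le\psi^2\Tr D\cH D-d\|u\|^2/ds' .
\end{equation*}
The last term can be dropped. Indeed $\|u\|^2=O(s'^2)$ near zero, and integration by parts shows that $\int(s/s')\,d\|u\|^2\ge0$. Using Eq.~(\ref{D}) and $w-1\propto s$,
\begin{equation}
(v_2)_\Phi\le\frac92\int_0^s\frac{s\,\psi^2}{s'^2}ds'=\frac92\frac{(w-1)^2}{\nu^2w}\le\frac92\delta^2 .
\label{quad}
\end{equation}
The last step holds because, for $\rho\le\ln1.11$,
\begin{equation*}
\frac2\nu\sinh\frac{\nu\rho}2\le\rho(1+3.7\rho^2)\le\rho\left(1+\frac\rho2\right)\le\delta .
\end{equation*}

\subsection{Completion of the proof}

Put $x=p\theta/\delta$, which lies in $[0,2.12]$. Inserting Eqs.~(\ref{q}), (\ref{lin}) and (\ref{quad}) into Eqs.~(\ref{aphi}) and (\ref{mphi}) gives
\begin{multline}
\frac{m_\Phi^2-3a_\Phi^2}{\delta}\ge6.58-9.6p-z\\
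-\delta\left[0.9+9.6x-1.8x^2+3(3.6-x-z)^2\right].
\label{final}
\end{multline}
The bracket is positive, so we may replace its prefactor $\delta$ by $0.11$.

At fixed $\theta/\delta$ the right side is concave in $p$, so its minimum is at $p=0$ or $p=0.39$. In the first case $x=0$. In the second, $1.87\le x\le2.12$ by Eq.~(\ref{theta}). The right side is also concave in $x$ and in $z$ separately. It is therefore enough to check the six endpoints in TABLE~\ref{corners}, and all exceed $1/4$.

Without the term in $a_\Phi^2$, the same estimate gives
\begin{equation*}
m_\Phi^2/\delta\ge6.58-3.744-0.62-0.11\times13.17>0.76 .
\end{equation*}
This proves both parts of Eq.~(\ref{main}).

\begin{table}[t]
\caption{The right side of Eq.~(\ref{final}) at $\delta=0.11$.}
\label{corners}
\begin{tabular}{|c|c||c|c|}\hline
$p$ & $x$ & $z=-0.62$ & $z=+0.62$\\ \hline
$0$ & $0$ & $1.224$ & $2.930$\\
$0.39$ & $1.87$ & $0.252$ & $0.428$\\
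$0.39$ & $2.12$ & $0.553$ & $0.524$\\ \hline
\end{tabular}
\end{table}

\section{Phenomenology}

A solvable case shows why large couplings do not help. Keep only $\lambda_4$ and $\lambda_5$, and send both to infinity at $\MF$. Then $u=v_1=v_2=0$ and $p=q=1/3$, so
\begin{equation*}
\frac{m_\Phi^2}{M_{1/2}^2}=\tfrac{18}5(2\delta+\delta^2)-\tfrac{16}5\delta(1+\theta)+\tfrac13\theta^2 .
\end{equation*}
At $\delta=0.11$ this equals $0.39$, compared with $0.84$ from gauge loops alone. A large Yukawa coupling decreases quickly below $\MF$, and it can act only on soft terms that the gauginos have already generated. Here it removes only about half of the gauge contribution.

The GUT symmetry must therefore be broken in some other way. The standard choice in \fsu\ is a driving singlet, $W=\kappa S(H\bar H-M_H^2)$ with $\kappa=1$~\cite{King}. The radial mode then has a GUT-scale mass, and there is no late decay. So neither of the two GUT-breaking sectors proposed for this model dilutes the binos. The driving singlet leaves no light flaton, and the $\lambda_6$ sector has no broken vacuum.

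The calculated neutralino abundance must then respect the measured $\Omega_{DM}h^2\simeq0.12$~\cite{Planck}. The twelve benchmarks of Ref.~\cite{Ford} have gluino masses from 2.4 to 7.1~TeV and $0.26\le\Omega_{\widetilde\chi_1^0}h^2\le25.82$. All are excluded, exceeding the measurement by factors of about 2 to 215.

The undiluted endpoint was determined numerically in Ref.~\cite{King}. That analysis imposed $|B_\mu|\le1$~GeV, $172.2\le M_t\le174.4$~GeV and $0.1093\le\Omega h^2\le0.1221$. The stau becomes degenerate with the bino at a gluino mass of 2.27~TeV and a bino mass of 403~GeV. For No-Scale \fsu\ with a neutralino LSP, the ceilings of 7.5~TeV and 1.6~TeV are thus replaced by
\begin{equation}
M(\widetilde g)\lesssim2.3~{\rm TeV},\qquad M(\widetilde\chi_1^0)\lesssim0.4~{\rm TeV}.
\label{ceiling}
\end{equation}

The two inputs to Eq.~(\ref{ceiling}) have different status. The endpoint is quoted from the published scan and carries its uncertainties. Equation~(\ref{main}) is proved for the one-loop RGEs. We have not bounded two-loop terms, or threshold terms without the logarithm $L\simeq3$. In the solvable case they would have to cancel nearly half of the leading gauge contribution to reverse the sign of $m_\Phi^2$.

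A heavier gluino remains possible if the model is given a new ingredient. Examples are nonzero scalar masses or trilinear terms at $\MF$, a driving coupling $\kappa$ small enough to make the radial mode long-lived, or another late-decaying field. Others are the axino LSP mentioned in Ref.~\cite{Ford} and the independent $U(1)_X$ gaugino mass of Ref.~\cite{LMN26}. For the same reason, our result does not exclude the $\lambda_6$ cosmology with other soft terms.

Without such additions, a 100~TeV collider is not needed to test the one-parameter model. Its ceiling lies slightly below the ATLAS simplified-model limit~\cite{ATLAS}. A recast of that search for an on-shell stop and a 400~GeV neutralino would determine whether any of the model survives.

\end{document}
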